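# Long-range interaction of two uniformly accelerated Unruh-DeWitt detectors at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two detectors accelerated side by side probe the vacuum over the distance that separates them. For two-level detectors, their interaction has so far been studied at fourth order in the coupling. We treat the equilibrium interaction to all orders and show that it is attractive for every acceleration $a$ and separation $L$. In the far region its magnitude is

$$\frac{\chi_A\chi_B}{64\pi^3L^3}\,\frac{1+a^2L^2/2}{(1+a^2L^2/4)^{3/2}},$$

where $\chi_A,\chi_B$ are the exact static susceptibilities, with explicit error bounds that hold for all $a$. The $L^{-4}$ law therefore survives at every coupling. For detectors with finite inertial susceptibilities, the largest factor by which acceleration strengthens the far-region interaction is exactly $4\sqrt6/9$. We also evaluate exactly the fourth-order energy of ground-state detectors. This corrects the published high-acceleration asymptotics and rules out the large near-region amplification inferred from them.

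## I. Introduction

The fluctuations of the quantum vacuum depend on the motion of the observer. A detector with proper acceleration $a$ finds them thermal at the temperature $T=a/2\pi$ [1]. The same fluctuations produce a dispersion force between two detectors, and this force tests the vacuum at two separated points.

Marino, Noto and Passante [2] found that the interaction energy of two accelerated scalar detectors crosses over to an $(aL^4)^{-1}$ law when $L\gg1/a$. Cheng, Zhou and Yu [3] obtained the complete fourth-order energy as a double integral and expanded it in six limiting regions. They interpreted the long-range behavior as a new phase of the vacuum and predicted a parametrically large amplification at high acceleration. A thermal bath [4] and the electromagnetic field [5] have been treated by the same method. All these calculations stop at fourth order.

Exact results are available for harmonic-oscillator detectors [6], and Miyao and Spohn [7] studied the inertial dispersion force through the second cumulant of a functional integral. For accelerated two-level detectors, we know of no result that controls the higher orders.

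In this paper we supply that control for detectors in equilibrium with the vacuum. We use the known Ising representation of the spin-boson model [8] and classical correlation inequalities [9,10]. We obtain two-sided bounds on the interaction at every coupling, the full crossover from $L^{-3}$ to $L^{-4}$, and the sharp limit on far-region amplification. We also evaluate the integral of Ref. [3] for all parameters. The derivations are in the appendices, and $\hbar=c=k_B=1$.

## II. Effects of acceleration on the interaction between two detectors at arbitrary coupling

The detectors $\xi=A,B$ follow the trajectories

$$t=a^{-1}\sinh a\tau,\qquad x=a^{-1}\cosh a\tau,\qquad y=0,\qquad z_A=0,\quad z_B=L .$$

Each has a gap $\omega_\xi>0$ and couples to a massless scalar field through $\mu_\xi R_2^\xi\phi$. Here $\mu_\xi>0$, and the monopole $R_2^\xi$ has eigenvalues $\pm\frac12$. We write $g_\xi=\mu_\xi/2$, $\beta=1/T$, and

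$$D=L\sqrt{1+a^2L^2/4},\qquad s=\frac2a\sinh^{-1}\frac{aL}{2},$$

so that $\sinh as=aD$ and $\cosh as=1+a^2L^2/2$.

In imaginary proper time the trajectories are circles of length $\beta$. With $\rho(\tau)=(2/a)|\sin(a\tau/2)|$, the propagator between them and its Fourier coefficients are

$$G(\tau;L)=\frac1{4\pi^2[L^2+\rho(\tau)^2]},\qquad G_n=\int_0^\beta G\,e^{ina\tau}d\tau=\frac{e^{-|n|as}}{4\pi D}.\tag{1}$$

Beyond lowest order a detector must have a size. We smear it with a bounded probability density $f_\xi$ on a small disc in the $yz$ plane, and define

$$K_\xi(\tau)=g_\xi^2\iint f_\xi(\mathbf p)f_\xi(\mathbf p')\,G(\tau;|\mathbf p-\mathbf p'|),\qquad \frac1{\ell_\xi}=\iint\frac{f_\xi(\mathbf p)f_\xi(\mathbf p')}{|\mathbf p-\mathbf p'|}.$$

Consider the equilibrium state at temperature $T$ in the co-accelerated frame. Expanding its partition function in the eigenbasis of $R_2^\xi$ and integrating out the field gives the standard representation [8]. Each detector becomes a periodic path $\sigma_\xi(\tau)=\pm1$ that flips at rate $\omega_\xi/2$ and carries the weight $\exp[\frac12\iint K_\xi(\tau-\tau')\sigma_\xi(\tau)\sigma_\xi(\tau')]$. Let $\langle\cdot\rangle$ be the normalized average over two independent paths of this kind. The interaction free energy is $-W$, where

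$$W=T\ln\langle e^X\rangle,\qquad X=\iint J(\tau-\tau')\,\sigma_A(\tau)\sigma_B(\tau')\,d\tau\,d\tau',\qquad J=g_Ag_B\,G(\tau;L).\tag{2}$$

The mean force on $B$ is $\partial W/\partial L$. We use the pointlike kernel between the detectors. For discs of radius $r_0$, the fully smeared result lies between the values of (2) at $L\pm2r_0$ (Appendix A).

An isolated detector is described by $C_\xi(\tau)=\langle\sigma_\xi(0)\sigma_\xi(\tau)\rangle$ and by its exact susceptibilities

$$\chi_{\xi,n}=g_\xi^2\int_0^\beta C_\xi(\tau)e^{ina\tau}d\tau,\qquad \chi_\xi\equiv\chi_{\xi,0}=g_\xi^2\theta_\xi .$$

The response time $\theta_\xi$ obeys

$$\frac2{\omega_\xi}\tanh\frac{\pi\omega_\xi}{a}\le\theta_\xi\le\beta ,\tag{3}$$

and the lower bound is its value at zero coupling.

We compare $W$ with two explicit expressions:

$$W_2=\frac T2\sum_{n\in\mathbb Z}\chi_{A,n}\chi_{B,n}G_n^2,\qquad W_*=\frac T2\chi_A\chi_B\sum_{n\in\mathbb Z}G_n^2=\frac{\chi_A\chi_B}{64\pi^3L^3}\,\Phi(aL),\tag{4}$$

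$$\Phi(x)=\frac{1+x^2/2}{(1+x^2/4)^{3/2}} .$$

Here we used $\sum_ne^{-2|n|as}=\coth as$. The first expression has the form of McLachlan's formula [11], with exact susceptibilities in place of the bare ones. The errors are measured by

$$\varepsilon=\frac{\sqrt{\chi_A\chi_B}}{4\pi D},\qquad \kappa=\frac{\mu_A\mu_B}{8aD}\ge\varepsilon,\qquad \eta=\sum_{\xi=A,B}\frac{\theta_\xi\Lambda_\xi(4D)}{4D},$$

where $\Lambda_\xi(r)=2+\frac{\mu_\xi^2}{32}\left[2+\ln_+(r/\ell_\xi)\right]$ and $\ln_+=\max(\ln,0)$.

Our main result is the following. **For all gaps, couplings, accelerations $a>0$ and separations $L>0$, the force is attractive, $\partial W/\partial L<0$, and**

$$1-\tfrac23\varepsilon\ \le\ \frac W{W_2}\ \le\ \frac1{1-\varepsilon^2},\tag{5}$$

$$1-\tfrac23\varepsilon-\eta\ \le\ \frac W{W_*}\ \le\ \frac1{1-\varepsilon^2},\tag{6}$$

$$T\ln\cosh\varepsilon\ \le\ W\ \le\ T\ln\cosh\kappa .\tag{7}$$

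The upper bounds in (5) and (6) require $\varepsilon<1$. Equations (5) and (7) are proved in Appendix A, and (6) in Appendix B. The errors in (5) and (6) do not grow with $\beta$, so these bounds remain useful as $a\to0$.

Reference [3] considers a different state: weakly coupled detectors ($\mu_A=\mu_B=\mu$) that are still in their ground states. Appendix C evaluates their fourth-order energy exactly:

$$\delta E=-\frac{\mu^4\omega_A\omega_B}{128\pi^3D^2}\left\{a{\sum_{n\ge0}}'\frac{e^{-2nas}}{(n^2a^2+\omega_A^2)(n^2a^2+\omega_B^2)}+\frac{\pi}{\omega_A^2-\omega_B^2}\left[\frac{N_A\cos2\omega_As}{\omega_A}-\frac{N_B\cos2\omega_Bs}{\omega_B}\right]\right\}.\tag{8}$$

Here $N_\xi=(e^{\beta\omega_\xi}-1)^{-1}$, and the prime halves the $n=0$ term. This division into a Matsubara sum and resonant terms is familiar from thermal Casimir-Polder theory, as is their cancellation at short distance [12]. At order $\mu^4$, $-W$ equals the Matsubara part of (8) times $\tanh(\pi\omega_A/a)\tanh(\pi\omega_B/a)$. The two states thus give the same result up to terms containing a factor $e^{-2\pi\omega_\xi/a}$.

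For equal gaps, put $\nu=a/\omega$ and $u=2\omega s$. The limit of (8) is

$$\delta E=-\frac{\mu^4S}{128\pi^3\omega D^2},\qquad S=\frac\nu2+M(u)-Q\cos u-\frac\pi2Nu\sin u,\tag{9}$$

$$M(u)=\nu\sum_{n\ge1}\frac{e^{-n\nu u}}{(1+n^2\nu^2)^2},\qquad Q=\frac\pi2N\left[1+\frac{2\pi}\nu(N+1)\right].$$

The tables below refer to identical detectors. They use the regions of Ref. [3], defined by $\lambda=2\pi/\omega$ and $\lambda_U=2\pi/T$.

### A. Inertial case

Inertial quantities are the limits $a\to0$. In this subsection we assume that the inertial response times $\theta_\xi(0)$ are finite. This corresponds to the delocalized phase of the spin-boson model [13]. Appendix B shows that $\theta_\xi(a)\to\theta_\xi(0)$ under this assumption, and that $\mu_\xi^2<8\pi\omega_\xi\ell_\xi$ is sufficient for it.

Equation (6) then gives the far-region law to all orders:

$$W(0,L)=\frac{\chi_A\chi_B}{64\pi^3L^3}\left[1+O\!\left(\frac{\ln L}{L}\right)\right].\tag{10}$$

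At lowest order $\chi=\mu^2/2\omega$, and (10) becomes the known $\mu^4/(256\pi^3\omega^2L^3)$. For ground-state detectors, (9) reduces to

$$\delta E(0,L)=-\frac{\mu^4I(2\omega L)}{128\pi^3\omega L^2},\qquad I(v)=\int_0^\infty\frac{e^{-xv}\,dx}{(1+x^2)^2},\tag{11}$$

with $I(0)=\pi/4$ and $I(v)\simeq1/v$ for large $v$.

### B. Accelerating case

Two further estimates cover high accelerations. Let $t_\xi=\tanh(\pi\omega_\xi/a)/(\pi\omega_\xi/a)$. By (3), $\varepsilon^2\ge t_At_B\kappa^2$. Since $\ln\cosh\sqrt v$ is concave in $v$, Eq. (7) gives

$$t_At_B\le\frac{W}{T\ln\cosh\kappa}\le1.\tag{12}$$

For $a\gg\omega_\xi$, this fixes $W$ at every coupling and separation, with relative error $O(\omega_\xi^2/a^2)$. For ground-state detectors, Appendix C shows that

$$\left|S-\frac\pi4\right|\le\frac{\zeta(3)\,u}{\nu^2}+\frac{\pi u^2}8+\frac{\nu u^4}{48}.\tag{13}$$

#### 1. Local effects of acceleration

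The results for $L\ll\lambda_U$ are collected in Table I. The ground-state entries in regions I and III follow from $|\nu/2+M(u)-I(u)|\le\nu/2$, the resonant terms being exponentially small there.

**Table I.** Leading behavior for $L\ll\lambda_U$. The entry for $W$ requires $\varepsilon\ll1$ in region I and $\varepsilon,\eta\ll1$ in region III.

| Region | I ($L\ll\lambda\ll\lambda_U$) | II ($L\ll\lambda_U\ll\lambda$) | III ($\lambda\ll L\ll\lambda_U$) |
|---|---|---|---|
| $W$, all orders | $W_2$ | $\frac a{2\pi}\ln\cosh\frac{\mu^2}{8aL}$ | $\frac{\chi^2}{64\pi^3L^3}$ |
| $-\delta E$ | $\frac{\mu^4}{512\pi^2\omega L^2}$ | $\frac{\mu^4}{512\pi^2\omega L^2}$ | $\frac{\mu^4}{256\pi^3\omega^2L^3}$ |

The leading ground-state terms agree with Ref. [3]. So does its correction in region III, which is reproduced by $\Phi(x)=1+x^2/8+\cdots$.

In region II, Ref. [3] reports that the subleading inertial term $\mu^4/(128\pi^3L)$ reverses its sign. This would mean $S\simeq\pi/4+u/2$, which (13) excludes. The term instead disappears as $a/\omega\to\infty$.

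#### 2. Long-range effects of acceleration

We have $W_*=\frac12T\varepsilon^2\coth as$. The lower bound in (7) and the upper bound in (6) therefore give

$$1-\frac{\varepsilon^2}6\le\frac{W}{T\varepsilon^2/2}\le\frac{\coth as}{1-\varepsilon^2}.$$

Moreover $\varepsilon\le\mu_A\mu_B/(4a^2L^2)$ and $\coth as\le1+2/(aL)^4$. Hence, for $aL\gg1$,

$$W=\frac{a\,\chi_A\chi_B}{16\pi^3L^2(4+a^2L^2)}\left[1+O\big((aL)^{-4}\big)\right].\tag{14}$$

The error constant depends only on $\mu_A\mu_B$, and not on the gaps or the sizes. All higher orders thus enter the $L^{-4}$ law only through $\chi_A\chi_B$. By (3), they can only increase its coefficient.

**Table II.** Leading behavior for $L\gg\lambda_U$. The entries for $\delta E$ obtained here require $\ln^4(aL)\ll(a/\omega)^3$ in region V and $Nu\ll\nu$ in region VI. Otherwise the full Eq. (9) applies.

| Region | IV ($\lambda_U\ll L\ll\lambda$), V ($\lambda_U\ll\lambda\ll L$) | VI ($\lambda\ll\lambda_U\ll L$) |
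|---|---|---|
| $W$, all orders | $\frac{\mu^4}{64\pi a^3L^4}$ | $\frac{\chi^2}{16\pi^3aL^4}$ |
| $-\delta E$, Eq. (9) | $\frac{\mu^4}{128\pi^2\omega a^2L^4}$ | $\frac{\mu^4}{64\pi^3\omega^2aL^4}$ |
| $-\delta E$, Ref. [3] | $\frac{\mu^4}{32\pi^3\omega^2aL^4}$ | $\frac{\mu^4}{64\pi^3\omega^2aL^4}$ |

In regions IV and V, the expression in Ref. [3] exceeds the value of its own integral by the large factor $4a/\pi\omega$. In (9), the static term $\nu/2$ is cancelled at leading order by $Q\cos u$, leaving $S\simeq\pi/4$.

At fixed $a$ and $L\to\infty$, we have $u\simeq(4/\nu)\ln aL$, and the last term of (9) eventually dominates. The ground-state energy then changes sign repeatedly, much as it does in a thermal bath [4]. Only the equilibrium interaction has a pure $L^{-4}$ asymptote.

Finally, for $a>0$ the kernel $J$ is analytic in $L>0$, uniformly in $\tau$, and the paths are bounded. So $W$ is real-analytic in $L$. At every coupling, the change of behavior near $L\sim1/a$ is a smooth crossover.

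## III. Outlook and discussion

The bounds determine how far acceleration can strengthen the interaction. Let $\mathcal R=W(a,L)/W(0,L)$. For any two detectors with finite $\theta_\xi(0)$, Appendix B shows that

$$\lim_{L\to\infty}\ \sup_{a\ge0}\ \big|\mathcal R(a,L)-\Phi(aL)\big|=0 .\tag{15}$$

The limiting curve is independent of the gaps, couplings and sizes. Since $\Phi$ has its maximum at $x=\sqrt2$,

$$\lim_{L\to\infty}\ \sup_{a\ge0}\ \mathcal R(a,L)=\frac{4\sqrt6}{9}\approx1.089 .\tag{16}$$

For identical ground-state detectors, let $\mathcal R_g=\delta E(a,L)/\delta E(0,L)$ and $y=aL/2$. Appendix C shows that, for all $\omega$, $a$ and $L$,

$$|\mathcal R_g|\le\frac{\sqrt{1+y^2}+\frac\pi2+2y+(6+2.4y)\sinh^{-1}y}{1+y^2}<7 .\tag{17}$$

Thus $\mathcal R_g\to0$ as $aL\to\infty$, uniformly in the gap. In the region $\lambda_U\ll L\ll\sqrt{\lambda\lambda_U}$, where Ref. [3] predicts $\mathcal R_g\gg1$, we find $\mathcal R_g\simeq4/(aL)^2\ll1$. The enhancement of about 40% found numerically there for $a\sim\omega\sim1/L$ is compatible with (17).

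These results have limits. The all-order statements concern equilibrium. Relaxation to equilibrium is known for a single weakly coupled detector [14], and we have not proved it for the pair. The sharp constant (16) applies to the far region, while the constant in (17) is not sharp. Our method needs a positive propagator, so the electromagnetic problem of Ref. [5] remains open beyond fourth order.

## Appendix A: Derivation of Eqs. (5) and (7)

Discretize imaginary time with spacing $\delta$. Each detector becomes a zero-field Ising ferromagnet. Neighboring spins have a coupling whose hyperbolic tangent is $e^{-\omega\delta}$, and each pair of cells has the additional coupling $\iint K\ge0$. The kernels are integrable and a path has finitely many flips, so correlations converge as $\delta\to0$. We use three facts.

* **(G)** For any products of spins $\sigma_U,\sigma_V$, we have $\langle\sigma_U\rangle\ge0$ and $\langle\sigma_U\sigma_V\rangle\ge\langle\sigma_U\rangle\langle\sigma_V\rangle$. In particular, correlations increase with every coupling [9].
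* **(N)** $\langle\sigma(\tau_1)\cdots\sigma(\tau_{2k})\rangle$ is at most the sum, over all pairings, of the products of two-point functions [10].
* **(M)** $C(\tau)$ is a thermal autocorrelation function, hence a positive superposition of functions $\cosh[E(\beta/2-\tau)]$. It therefore does not increase on $[0,\beta/2]$, and $|\tau|C(\tau)\le\theta/2$.

Throughout, $|\tau|$ is the distance on the circle and $*$ is convolution on the circle.

Equation (3) follows from (G) and $C\le1$. Since $C$ is nonnegative and is a covariance, $0\le\chi_{\xi,n}\le\chi_\xi$. In particular $W_2\le W_*$.

*Attraction.* The odd moments of $X$ vanish by the symmetry $\sigma_A\to-\sigma_A$. By (G), each even moment is an integral of factors $J$ against a nonnegative function. Hence $W$ increases with $J$. As $\partial J/\partial L<0$, the force is attractive. The same monotonicity proves the statement about smeared detectors below (2).

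*Equation (7).* Fourier expansion gives

$$\langle X^2\rangle=\sum_nx_n=2\beta W_2,\qquad x_n=\chi_{A,n}\chi_{B,n}G_n^2\le x_0=\varepsilon^2 .$$

The function $\cosh\sqrt v$ is convex, so

$$\langle e^X\rangle=\langle\cosh X\rangle\ge\cosh\sqrt{\langle X^2\rangle}\ge\cosh\varepsilon .$$

Also $|X|\le\beta\int J=\kappa$. This proves (7).

*Upper bound in (5).* Replace $\sigma_A,\sigma_B$ by independent centered Gaussian processes with covariances $C_A,C_B$. By (G), (N) and $J\ge0$, no even moment of $X$ decreases. For $\varepsilon<1$, the Gaussian integral gives

$$\langle e^X\rangle\le\prod_n(1-x_n)^{-1/2}.$$

The bound follows from $-\ln(1-x_n)\le x_n/(1-\varepsilon^2)$.

*Lower bound in (5).* Divide the circle into $m$ arcs of length $b=\beta/m$. Write $X=\sum_iX_i$, where $X_i$ restricts the time of detector $A$ to the $i$th arc. Each $e^{X_i}$ is a series in spin products with nonnegative coefficients, so (G) gives

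$$\langle e^X\rangle\ge\prod_i\langle e^{X_i}\rangle\ge\left(\cosh\sqrt v\right)^m,\qquad v=\langle X_1^2\rangle .$$

Put $H(\tau)=C_A(\tau)\,(J*C_B*J)(\tau)\ge0$. Then $\int H=2W_2$, and $v$ is the integral of $H(\tau-\tau')$ with both times in one arc. By (M),

$$\int|\tau|H\,d\tau\le\frac{\theta_A}2\,\theta_B\left(\int J\right)^2=\frac{\varepsilon^2}2 .$$

For $m\ge2$ we have $v=\int(b-|\tau|)_+H\,d\tau$, and therefore

$$2bW_2-\varepsilon^2/2\le v\le2bW_2 .$$

Now use $\ln\cosh\sqrt v\ge v/2-v^2/12$ and set $w=bW_2/\varepsilon$. This gives

$$\frac W{W_2}\ge1-\varepsilon\left(\frac1{4w}+\frac w3\right).$$

For $m=1$ we have $v=2bW_2$ exactly, and the term $1/4w$ is absent.

Choose $m=\lceil\beta W_2/\varepsilon\rceil$. If $m=1$, then $w\le1$ and the relative loss is at most $\varepsilon/3$. If $m\ge2$, then $\frac12<w\le1$ and the bracket is at most $\frac23$. This proves (5).

## Appendix B: Derivation of Eqs. (6) and (15)

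*A bound on the memory of one detector.* We drop the label $\xi$. The argument is a version of Simon's method of cutting bonds [15].

Increase the lattice coupling between sites $x,y$ by $j\ge0$, and put $t=\tanh j\le\min(1,j)$. The change in $\langle\sigma_0\sigma_z\rangle$ is

$$t\,\frac{\langle\sigma_0\sigma_z\sigma_x\sigma_y\rangle-\langle\sigma_0\sigma_z\rangle\langle\sigma_x\sigma_y\rangle}{1+t\langle\sigma_x\sigma_y\rangle}\le t\big[\langle\sigma_0\sigma_x\rangle\langle\sigma_y\sigma_z\rangle+\langle\sigma_0\sigma_y\rangle\langle\sigma_x\sigma_z\rangle\big],\tag{B1}$$

by (N).

For $b<\beta/2$, remove all bonds between the arc $(-b,b)$ and its complement. Let $\theta^{(b)}$ be the integral over $z$ of $\langle\sigma(0)\sigma(z)\rangle$ in this cut model. By (G), $\theta^{(b)}$ increases with $b$ and is at most $\int_{|z|<b}C$.

Restore the bonds one at a time. In (B1), bound each intermediate correlation by the full one. Use $t\le1$ for the two nearest-neighbor bonds and $t\le j$ for the others. Taking $\delta\to0$ and integrating over $z$ gives

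$$\theta-\theta^{(b)}\le\theta\left\{4C(b)+\iint_{|x|<b<|y|}K(x-y)\,[C(x)+C(y)]\,dx\,dy\right\}.$$

Integrate over $0<b<r\le\beta/2$. A given pair $x,y$ contributes for a set of $b$ of length at most $\min(|x-y|,r)$. Symmetrizing in $x$ and $y$, we obtain

$$\int_0^r(\theta-\theta^{(b)})\,db\le\theta^2\left[2+\int K(\tau)\min(|\tau|,r)\,d\tau\right]\le\theta^2\Lambda(r).\tag{B2}$$

For the last step, split the integral at $|\tau|=\ell$.

* Equation (1) gives $\int K\le g^2/(4\pi\ell)$, so the inner part is at most $g^2/4\pi<g^2/8$.
* Since $\rho\ge2|\tau|/\pi$, we have $K\le g^2/(16\tau^2)$. The outer part is therefore at most $(g^2/8)[1+\ln_+(r/\ell)]$.

Two consequences of (B2) are

$$\int\min(|\tau|,r)\,C(\tau)\,d\tau\le\theta^2\Lambda(r),\qquad \theta\le\theta^{(r)}+\theta^2\frac{\Lambda(r)}r .\tag{B3}$$

The first extends to $r>\beta/2$, because its left side is then constant and $\Lambda$ is nondecreasing.

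*Equation (6).* Summing the Fourier series of $J*J$ with (1) gives

$$\frac{(J*J)(\tau)}{(J*J)(0)}=\frac{4D^2}{4D^2+\rho(\tau)^2}\ge1-\frac{\min(|\tau|,4D)}{4D}.$$

We also have

$$W_2=\tfrac12\int(C_A*C_B)(J*J)\,d\tau,\qquad W_*=\tfrac12\theta_A\theta_B(J*J)(0).$$

The function $\min(|\tau|,4D)$ is subadditive. The first inequality in (B3), applied to each detector, therefore yields $W_2\ge(1-\eta)W_*$. Together with (5) and $W_2\le W_*$, this proves (6).

*The limit $a\to0$.* Define the inertial response time as $\theta_0=\theta(0)=\sup_b\theta^{(b)}$, computed with $\rho=|\tau|$. By (G), $\theta_0\ge2/\omega$. The kernels converge uniformly on bounded intervals as $a\to0$, so each $\theta^{(b)}$ converges. Hence $\liminf_{a\to0}\theta(a)\ge\theta_0$.

Suppose $\theta_0<\infty$. Fix $0<e<\frac12$, and choose $r$ with $\Lambda(r)/r\le e/(4\theta_0)$. For small $a$ we have $\theta^{(r)}\le(1+e)\theta_0$. Replace $K$ by $pK$ with $0\le p\le1$, and call the resulting response time $\vartheta(p)$. By (G) and (B3),

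$$\vartheta\le(1+e)\theta_0+\frac{e\,\vartheta^2}{4\theta_0}.$$

This excludes $\vartheta=2\theta_0$. Since $\vartheta$ is continuous and $\vartheta(0)\le2/\omega\le\theta_0$, it stays below $2\theta_0$. The same inequality then gives $\vartheta(1)\le(1+2e)\theta_0$. Thus $\theta(a)\to\theta_0$.

Fact (N) also gives $d\vartheta/dp\le\vartheta^2\int K$. Integrating this shows that $\theta_0$ is finite whenever $\mu^2<8\pi\omega\ell$.

*Equation (15).* The function $\theta_\xi(a)$ is bounded on $a\ge0$: near zero by the convergence just proved, and elsewhere by $\theta_\xi\le\beta$. Also $D\ge L$, and $\Lambda(r)/r$ decreases to zero. Hence $\varepsilon,\eta\to0$ as $L\to\infty$, uniformly in $a$. By (6),

$$\mathcal R=\frac{\theta_A(a)\theta_B(a)}{\theta_A(0)\theta_B(0)}\,\Phi(aL)\,[1+o(1)]$$

uniformly in $a$. In any fixed unit of length, the prefactor tends uniformly to 1 for $a\le L^{-1/2}$, and $\Phi(aL)$ tends uniformly to 0 for $a\ge L^{-1/2}$. Both factors are bounded, so (15) follows.

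## Appendix C: Derivation of Eqs. (8), (13) and (17)

*Equation (8).* Add Eqs. (3) and (4) of Ref. [3]. We read the poles as principal values and take equal gaps as a limit, the prescription that reproduces the separate inertial contributions given there. Using

$$\mathrm P\!\int_0^\infty\frac{k'\sin k's}{k'^2-k^2}\,dk'=\frac\pi2\cos ks ,$$

we obtain

$$\delta E=-\frac{\mu^4}{128\pi^3D^2}\,\mathrm P\!\int_0^\infty dk\,\sin2ks\left[\frac{k+\omega_A+\omega_B}{(k+\omega_A)(k+\omega_B)(\omega_A+\omega_B)}+\omega_A\omega_B\Big(\coth\frac{\beta k}2-1\Big)h(k)\right],$$

where $h(k)=[(k^2-\omega_A^2)(k^2-\omega_B^2)]^{-1}$.

The first term in the bracket has real part $\omega_A\omega_Bh(ix)$ at $k=ix$. Rotating the contour turns its integral into $\omega_A\omega_BI_{AB}$, with $I_{AB}=\int_0^\infty h(ix)e^{-2sx}dx$. For the other two terms, the residue theorem gives

$$\mathrm P\!\int_0^\infty h\sin2ks\,dk=I_{AB}+\frac\pi2\sum_\xi\frac{\cos2\omega_\xi s}{\omega_\xi(\omega_\xi^2-\omega_{\bar\xi}^2)},$$

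$$\mathrm P\!\int_0^\infty h\coth\frac{\beta k}2\sin2ks\,dk=a{\sum_{n\ge0}}'h(ina)e^{-2nas}+\frac\pi2\sum_\xi\frac{(1+2N_\xi)\cos2\omega_\xi s}{\omega_\xi(\omega_\xi^2-\omega_{\bar\xi}^2)},$$

where $\bar\xi$ is the other detector. The terms $I_{AB}$ cancel, and (8) follows.

*Equation (13).* Put $\gamma=2\pi/\nu$. Differentiating the partial-fraction series of $\coth$ gives $\nu/2+M(0)=\pi/4+Q$. Hence

$$S-\frac\pi4=M(u)-M(0)+(Q-\pi N)(1-\cos u)+\frac\pi2N\,[2(1-\cos u)-u\sin u].$$

We bound the three parts in turn.

* Since $1-e^{-x}\le x$, we have $0\le M(0)-M(u)\le\zeta(3)u/\nu^2$.
* The inequalities $\frac1\gamma-\frac12\le N\le\gamma N(N+1)\le\frac1\gamma$ give $0\le Q-\pi N\le\pi/4$.
* The last bracket equals $\int_0^u(\sin v-v\cos v)\,dv$, whose modulus is at most $u^4/12$. Also $N\le\nu/2\pi$.

These estimates prove (13).

*Equation (17).* Put $u_0=2\omega L=4y/\nu$ and note that $u=(4/\nu)\sinh^{-1}y$. Then

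$$\mathcal R_g=\frac{S}{(1+y^2)I(u_0)},\qquad S=M(u)+P+\Big[Q(1-\cos u)-\frac\pi2Nu\sin u\Big],$$

with $P=\nu/2-Q=\pi/4-M(0)$. Since $1+x^2\le e^x$ for $x\ge0$, we have $1/I(u_0)\le u_0+2$.

The summand of $M$ decreases with $n$, so $M(u)\le I(u)$. Because $vI(v)$ increases with $v$,

$$\frac{M(u)}{I(u_0)}\le\frac{u_0}u\le\sqrt{1+y^2}.$$

Next, $0\le P\le\min(\nu/2,\pi/4)$, and so $P/I(u_0)\le2y+\pi/2$.

The remaining bracket has modulus at most $qu$, where $q=\frac\pi2[2N+\gamma N(N+1)]$. The inequalities used for (13) give $q\le3\nu/4$. The bounds $e^\gamma-1\ge\gamma^2$ and $4\sinh^2(\gamma/2)\ge\gamma^3/\sqrt3$ give $q\le(2+\sqrt3)\nu^2/8\pi<0.15\,\nu^2$. Therefore

$$qu(u_0+2)\le(2.4y+6)\sinh^{-1}y .$$

Adding the three contributions proves the first inequality in (17). Its numerator is at most $2.6+8y+2.9y^2$, which is less than $7(1+y^2)$.
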